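\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mallm}{\textsf{MALL}$^{-}$\xspace}
\newcommand{\bdd}{\textsf{BDD}\xspace}
\newcommand{\obdd}{\textsf{\textsuperscript{o}BDD}\xspace}
\newcommand{\mallequ}{\textsf{MALL}$^{-}$\textbf{equ}\xspace}
\newcommand{\bddequ}{\textsf{BDD}\textbf{equ}\xspace}
\newcommand{\obddequ}{\textsf{\textsuperscript{o}BDD}\textbf{equ}\xspace}
\newcommand{\ord}{\textbf{ORD}\xspace}
\newcommand{\Logspace}{\textsf{Logspace}\xspace}
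\newcommand{\aco}{\textsf{AC}$_0$\xspace}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\lplus}{\oplus_{\mathtt l}}
\newcommand{\rplus}{\oplus_{\mathtt r}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sl}{\mathcal S}
\newcommand{\If}{\mathtt{If}\;}
\newcommand{\Then}{\;\mathtt{Then}\;}
\newcommand{\Else}{\;\mathtt{Else}\;}
\newcommand{\DC}{\mathtt{DontCare}\;}

\title{\textsf{MALL} proof equivalence is \Logspace-complete,\\
via broken links and two permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2015, Bagnol stated that three problems are \Logspace-complete under \aco
reductions: equivalence of proofs in multiplicative-additive linear logic without
units (\mallm), equivalence of binary decision diagrams without sharing, and
equivalence of ordered such diagrams. His argument translates diagrams into proofs
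and proofs into diagrams. Its journal version repairs a mistake by adding an
explicit exchange rule to the calculus.

We give a short proof of the original statement that uses neither translation and
no exchange rule. For the upper bound, two inequivalent proofs are told apart by a
single pair of nodes. For the lower bound, we unroll a permutation into a tree that
can be read both as an ordered diagram and as a proof.
\end{abstract}

\section{Introduction}

\subsection*{Proof equivalence and decision diagrams}

Sequent calculus puts the rules of a proof in an order that is often irrelevant, and
proof equivalence asks whether two proofs differ only by such choices. In linear
logic~\cite{Girard87} the cost of this question depends on the fragment. With
multiplicatives and their units it is \textsf{Pspace}-complete~\cite{HH16}. In \mallm,
equivalence classes have canonical representatives, the proofnets of D.~Hughes and
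R.~van Glabbeek~\cite{HvG05,vGH16}, but these can be exponentially large.

M.~Bagnol~\cite{Bagnol15} found that logarithmic space is nevertheless enough. His
main theorem says that equivalence of \mallm proofs, of tree-shaped binary decision
diagrams (\bdd) and of ordered ones (\obdd) are all \Logspace-complete. The argument
starts from the problem \ord of comparing two vertices of a directed line and follows
the chain
\[
\text{\ord}\ \longrightarrow\ \text{\obddequ}\ \longrightarrow\
\text{\mallequ}\ \longrightarrow\ \text{\bddequ}.
\]
The second arrow encodes arbitrary ordered diagrams as proofs. The third goes through
an intermediate representation of proofs, the \bdd slicings.

There is an obstacle to composing the first two arrows. The first orders the
variables along the input line, and the second writes the order of the variables
into a sequent. But computing that order amounts to solving \ord. The journal
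version~\cite{Bagnol17}, which is the closest work to ours, carries an erratum and
proves completeness for a calculus with an explicit exchange rule. It simplifies the
test for diagrams, and keeps the intermediate representation.

\subsection*{A direct approach}

We prove the theorem of~\cite{Bagnol15} as first stated, with proofs taken modulo
exchange and with the order of the variables given explicitly. We rely on the same two
outside results as that article, Theorems~\ref{th_slicing} and~\ref{th_ord} below.

To compare two proofs, we look for an axiom of one whose two atoms are separated or
discarded by a rule of the other, under the same choices at the $\with$ rules. This is
tested on the proof trees as they are given.

For hardness, the line no longer provides the levels of a tree. It only provides a
permutation, which connects each level to the next. Every node then has a level known
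in advance, so its variable or its sequent can be written down at once.

\subsection*{\aco reductions}

Reductions are many-one and computed by uniform circuits of constant depth and
polynomial size. Equivalently, the output is defined from the input by first-order
formulas that may use arithmetic on indices~\cite{BIS90}. As in~\cite{Bagnol15}, trees
are handled as labeled graphs: a tree is a list of nodes, each with a label, a pointer
to its parent and its rank among its siblings.

\subsection*{Outline of the paper}

Section~\ref{sec_mall} recalls \mallm and gives the criterion for two proofs to be
inequivalent. Section~\ref{sec_complexity} recalls decision diagrams, then proves the
upper bound and the lower bound for the three problems together.

\section{Equivalence of \mallm proofs}\label{sec_mall}

\begin{notation}
Formulas are built with $\parr,\otimes,\oplus,\with$ from atoms $\alpha,\beta,\dots$
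and their duals $\alpha^\star,\beta^\star,\dots$, which we also call atoms. Sequents
$\Gamma,\Delta$ are lists of formulas, taken modulo exchange. Each occurrence of
$\with$ in a sequent has a Boolean variable of its own, shown as $\with_x$ when needed.
\end{notation}

Proofs are cut-free, with atomic axioms:
\[
\frac{}{\alpha,\alpha^\star}\qquad
\frac{\Gamma,A,B}{\Gamma,A\parr B}\,{\parr}\qquad
\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\otimes B}\,{\otimes}
\]
\[
\frac{\Gamma,A}{\Gamma,A\oplus B}\,{\lplus}\qquad
\frac{\Gamma,B}{\Gamma,A\oplus B}\,{\rplus}\qquad
\frac{\Gamma,A\quad\Gamma,B}{\Gamma,A\with_x B}\,{\with_x}
\]

\begin{remark}\label{rem_repr}
A proof is a tree whose nodes are labeled by a rule and its conclusion. As usual, a
rule specifies how the formulas of its premises correspond to those of its conclusion.
Each subformula in a proof of $\Gamma$ is thus identified with an \emph{occurrence} in
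$\Gamma$. It will not matter whether the input names these occurrences. Our reduction
can supply the names, and an algorithm can recover them in logarithmic space by
following a subformula to the root.
\end{remark}

We write $\pi\sim\nu$ when $\pi$ can be turned into $\nu$ by permutations of rules.
These are listed in~\cite{vGH16}, and we use them only through
Theorem~\ref{th_slicing}.

\begin{definition}[\mallequ]
The problem \mallequ asks:
\begin{center}
\emph{``For \mallm proofs $\pi$ and $\nu$ of the same sequent, is $\pi\sim\nu$?''}
\end{center}
\end{definition}

\subsection{Slicings and valuations}

\begin{definition}[slicing]
The \emph{link} of an axiom is its pair of atom occurrences. A \emph{slice} of $\pi$
is what remains after deleting one of the two subproofs of every $\with$ rule, and
its \emph{linking} is the set of links of its axioms. The \emph{slicing} $\Sl_\pi$ is
the set of linkings of the slices of $\pi$.
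\end{definition}

\begin{theorem}[slicing equivalence {\cite[Theorem~1]{vGH16}}]\label{th_slicing}
Two \mallm proofs $\pi,\nu$ of the same sequent satisfy $\pi\sim\nu$ if and only if
$\Sl_\pi=\Sl_\nu$.
\end{theorem}

Following J.-Y.~Girard~\cite{Girard96}, we select slices with Boolean variables.

\begin{definition}[active nodes]\label{def_active}
A \emph{valuation} $v$ maps each variable to $\zero$ or $\one$. It \emph{selects} the
left side of $\with_x$ if $v(x)=\one$, and the right side otherwise. A node is
\emph{$v$-active} if the branch from the root to it takes the selected side at every
$\with$ rule. We write $\pi[v]$ for the set of links of the $v$-active axioms of $\pi$.
Two nodes, possibly in different trees, are \emph{compatible} if some valuation makes
both active.
\end{definition}

The $v$-active nodes form a slice. Every slice arises in this way: the premises of a
$\otimes$ rule share no occurrence, so a slice introduces each $\with_x$ at most once.
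Hence $\Sl_\pi=\{\pi[v]\mid v\text{ a valuation}\}$. We need two facts about the atoms
\emph{used} by $\pi[v]$, that is, the atoms of its links.
\begin{enumerate}
\item[(a)] \emph{If $\pi[v]$ uses an atom of $A\with_x B$, that atom is on the side
selected by $v$.} Indeed, the branch leading to its axiom has to decompose
$A\with_xB$, and continues in the premise that contains the atom.
\item[(b)] \emph{Each formula in the conclusion of a $v$-active node contains an atom
used by $\pi[v]$.} This is clear for axioms. At any other active node, the formula or
one of its immediate subformulas is a formula in the conclusion of an active child,
and induction applies.
\end{enumerate}

They imply that slicings can be compared one valuation at a time. This step is also
present in~\cite{Bagnol15,Bagnol17}, and reflects the resolution condition
of~\cite{HvG05}.

\begin{lemma}[pointwise comparison]\label{lem_point}
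Two proofs $\pi,\nu$ of the same sequent are equivalent if and only if
$\pi[v]=\nu[v]$ for every valuation $v$.
\end{lemma}

\begin{proof}
The condition gives $\Sl_\pi=\Sl_\nu$, so it is sufficient by
Theorem~\ref{th_slicing}. Conversely, let $\pi\sim\nu$ and fix $v$. By the same
theorem, $\pi[v]=\nu[w]$ for some $w$. Consider a $w$-active rule $\with_x$ of $\nu$.
By (b) for its active child, $\nu[w]$ uses an atom on the side of $\with_x$ selected by
$w$. So does $\pi[v]$, and (a) gives $v(x)=w(x)$. By induction from the root, $v$ and
$w$ therefore activate the same nodes of $\nu$, and $\nu[v]=\nu[w]=\pi[v]$.
\end{proof}

\subsection{Broken links}

To see whether a multiplicative proof links two atoms, one follows them from the root
until they reach an axiom or part ways (see the introduction of~\cite{Bagnol17}). We do
the same in a slice, and keep only the node where the walk stops.

\begin{definition}[breaking a link]
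A node \emph{carries} a link $\ell$ if both atoms of $\ell$ occur in its conclusion. It
\emph{breaks} $\ell$ if it carries $\ell$, is not an axiom, and has no child that
carries $\ell$.
\end{definition}

For instance, a $\otimes$ rule breaks a link by sending its atoms to different
premises, and a $\oplus$ rule by discarding one of them.

\begin{lemma}[witnesses]\label{lem_witness}
Two proofs $\pi,\nu$ of the same sequent are inequivalent if and only if some axiom of
one is compatible with a node of the other that breaks its link.
\end{lemma}

\begin{proof}
Fix $v$ and $\ell\in\pi[v]$. By Lemma~\ref{lem_point} and symmetry, it suffices to
show that $\ell\notin\nu[v]$ if and only if a $v$-active node of $\nu$ breaks $\ell$.

The $v$-active nodes of $\nu$ that carry $\ell$ form a path from the root, because only
$\otimes$ rules have two active children and these share no atom. Let $q$ be the last
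node of this path. No other active node can break $\ell$, and $\ell\in\nu[v]$ exactly
when $q$ is an axiom, in which case $q$ does not break $\ell$ either. Suppose that $q$
is not an axiom. It is not a $\with$ rule, since by (a) for $\pi$ its active child would
carry $\ell$. So all children of $q$ are active. Thus none of them carries $\ell$, and
$q$ breaks $\ell$.
\end{proof}

\section{Complexity of equivalence}\label{sec_complexity}

We use the diagrams of~\cite{Bagnol15}, which have no shared subtrees.

\begin{definition}[\bdd]
A \bdd is a tree generated by
\[
\phi,\psi\ ::=\ \zero\ \mid\ \one\ \mid\ \If X\Then\phi\Else\psi\ \mid\ \DC X\Then\phi
\]
where $X$ is a variable, $\zero$ or $\one$. It is an \obdd over $x_1,\dots,x_m$ if the
inner nodes of every branch, read from the root, are labeled by exactly
$x_m,\dots,x_1$.

At a node $\If X$, a valuation selects the left (\texttt{Then}) child if $X$ has value
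$\one$, and the right child otherwise. Active and compatible nodes are then defined as
in Definition~\ref{def_active}. The \emph{value} of $\phi$ at $v$ is the label of its
unique $v$-active leaf. We write $\phi\sim\psi$ if $\phi$ and $\psi$ have the same value
at every $v$.
\end{definition}

\begin{definition}[\bddequ, \obddequ]
The problem \bddequ asks:
\begin{center}
\emph{``For \bdd $\phi$ and $\psi$, is $\phi\sim\psi$?''}
\end{center}
Its restriction to two \obdd over the same list of variables is \obddequ.
\end{definition}

\subsection{Membership in \Logspace}

By definition, two diagrams are inequivalent exactly when a leaf of one is compatible
with a leaf of the other that has the opposite label. This is the test used
in~\cite{Bagnol17}. Lemma~\ref{lem_witness} has the same form, so one algorithm serves
for both.

\begin{lemma}[upper bound]\label{lem_upper}
The problems \obddequ, \mallequ and \bddequ are in \Logspace.
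\end{lemma}

\begin{proof}
Well-formedness of the input is checked by local tests and walks to the root. Then run
through the pairs made of one node from each tree. Consider those that consist of
opposite leaves (for diagrams), or of an axiom and a node that breaks its link (for
proofs, using Remark~\ref{rem_repr}). Reject if one of these pairs is compatible, and
accept otherwise.

It remains to test compatibility. Each $\If X$ or $\with_X$ crossed on the way to one of
the two nodes imposes an equation $X=\zero$ or $X=\one$. These equations have a common
solution unless one of them equates different constants, or two of them give different
values to a variable. Two pointers moving towards the roots are enough to check this.
Altogether we store a bounded number of pointers.
\end{proof}

\subsection{\Logspace-completeness}

\begin{definition}[order between vertices]
A \emph{line} is a directed graph on $\{0,\dots,n-1\}$ whose edges form a simple path
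through all the vertices. The problem \ord asks:
\begin{center}
\emph{``For a line $G$ and vertices $f,s$, does $f$ come strictly before $s$ in $G$?''}
\end{center}
\end{definition}

\begin{theorem}[K.~Etessami \cite{Etessami97}]\label{th_ord}
\ord is \Logspace-complete under quantifier-free projections, hence under \aco
reductions.
\end{theorem}

Fix an instance $(G,f,s)$ with $n$ vertices, and let $N=2^k$ be the least power of two
with $N\geq 2n$. We first restate the question in terms of permutations, whose
connection with \Logspace goes back to S.~Cook and P.~McKenzie~\cite{CM87}.

\begin{lemma}[two permutations]\label{lem_perm}
One can compute in \aco permutations $\sigma,\tau$ of $\{0,\dots,N-1\}$ such that $f$
comes strictly before $s$ if and only if $\sigma^n(f)=\tau^n(f)$.
\end{lemma}

\begin{proof}
Cut $G$ just before $s$ into paths $P$ (possibly empty) and $Q$, and let $R$ be the path
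$n\to n+1\to\dots\to N-1$. In cycle notation, put
\[
\sigma=(P)(Q)(R),\qquad \tau=(P)(QR).
\]
If $f\in P$, then $\sigma^n(f)=\tau^n(f)$. If $f\in Q$, then $\sigma^n(f)\in Q$, whereas
$\tau^n(f)\in R$ because $|Q|\leq n\leq|R|$.

We do not need to know which vertices lie in $P$ to compute these maps. Let $b$ and $e$
be the vertices of $G$ with no predecessor and no successor, respectively. Both maps
follow the edges of $G$ and $R$, except that they send the predecessor of $s$, if any,
to $b$. The remaining values are $\sigma(e)=\tau(N-1)=s$ and $\tau(e)=\sigma(N-1)=n$.
This is a first-order definition.
\end{proof}

We now stack $n$ copies of a permutation, as in a permutation branching
program~\cite{Barrington89}, and join the resulting $N$ strands by a complete binary
tree. The gadget of~\cite{Bagnol15} also joins permuted strands, namely three copies of
the line itself.

\begin{definition}[unrolling a permutation]
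Let $\rho$ be a permutation of $\{0,\dots,N-1\}$. The tree $T_\rho$ has levels
$h=0,\dots,n+k$. The nodes of level $h$ are the pairs $(h,u)$ with
$0\leq u<\min(N,2^{n+k-h})$, and
\[
\operatorname{parent}(h,u)=
\begin{cases}
(h+1,\ \rho(u)) & \text{if } h<n,\\
(h+1,\ \lfloor u/2\rfloor) & \text{if } n\leq h<n+k,
\end{cases}
\]
where in the second case the even $u$ are left children. Define formulas by
\[
A_0=\beta^\star,\quad A_{j+1}=A_j\with A_j,\qquad\qquad
B_0=\alpha\oplus\alpha,\quad B_{h+1}=B_h\oplus\alpha .
\]
We obtain a diagram $\phi_\rho$ and a proof $\pi_\rho$ by labeling $T_\rho$ as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
node $(h,u)$ & label in $\phi_\rho$ & rule in $\pi_\rho$ & conclusion\\
\midrule
$h=0,\ u=f$ & $\one$ & $\rplus$ & $\alpha^\star,\ B_0$\\
$h=0,\ u\neq f$ & $\zero$ & $\lplus$ & $\alpha^\star,\ B_0$\\
$1\leq h\leq n$ & $\DC x_h$ & $\lplus$ & $\alpha^\star,\ B_h$\\
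$h>n$ & $\If x_h$ & $\with$ & $\alpha^\star,\ B_n\otimes\beta,\ A_{h-n}$\\
\bottomrule
\end{tabular}
\end{center}
In $\pi_\rho$, we also give each node of level $0$ the axiom $\alpha^\star,\alpha$ as its
premise, and between each node of level $n$ and its parent we insert
\[
\frac{\alpha^\star,\ B_n\qquad\overline{\ \beta,\ \beta^\star\ }}
     {\alpha^\star,\ B_n\otimes\beta,\ A_0}\,{\otimes}
\]
\end{definition}

As $\rho$ is a bijection, the nodes of levels $1$ to $n$ have exactly one child. Those
of higher levels have two. So $\phi_\rho$ is an \obdd over $x_1,\dots,x_{n+k}$, and
$\pi_\rho$ is a proof of $\Gamma=\alpha^\star,B_n\otimes\beta,A_k$. Even the occurrences in
its sequents do not depend on $\rho$. Indeed, each of $\alpha^\star$, $\beta$ and $B_h$
occurs once in $\Gamma$, and the copy of $A_j$ that goes with the node $(n+j,u)$ is the
$u$-th from the left, counting from $0$.

\begin{lemma}[equivalence of unrollings]\label{lem_unroll}
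Each of $\phi_\sigma\sim\phi_\tau$ and $\pi_\sigma\sim\pi_\tau$ holds if and only if
$\sigma^n(f)=\tau^n(f)$.
\end{lemma}

\begin{proof}
In either reading of $T_\rho$, a valuation $v$ activates exactly one node $(n,u)$ of
level $n$. The index $u$ does not depend on $\rho$, and every $u<N$ arises from some
$v$. The node $(0,f)$ is active exactly when $u=\rho^n(f)$.

So $\phi_\rho$ has value $\one$ at $v$ exactly when $u=\rho^n(f)$, which proves the first
claim. Likewise, $\pi_\rho[v]$ consists of two links. One joins $\beta$ to the $u$-th
copy of $\beta^\star$. The other joins $\alpha^\star$ to the right atom of $B_0$ if
$u=\rho^n(f)$, and to its left atom otherwise. The second claim follows by
Lemma~\ref{lem_point}.
\end{proof}

\begin{corollary}[reduction]\label{cor_lower}
\ord reduces in \aco to \obddequ and to \mallequ.
\end{corollary}

\begin{proof}
Map $(G,f,s)$ to $(\phi_\sigma,\phi_\tau)$, respectively to $(\pi_\sigma,\pi_\tau)$. This
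is correct by Lemmas~\ref{lem_perm} and~\ref{lem_unroll}. The outputs have $O(n^2)$
nodes, with labels of $O(n)$ symbols. The parent of $(h,u)$ requires at most one
evaluation of $\sigma$ or $\tau$. Its label requires the test $u=f$ and otherwise depends
only on $n,h,u$. Since $A_j$ is a complete binary tree and $B_h$ is a comb, the labels
are given by arithmetic on indices. Both maps are therefore first-order definable.
\end{proof}

Every \obdd is a \bdd, so Theorem~\ref{th_ord} and Corollary~\ref{cor_lower} show that
all three problems are \Logspace-hard. With Lemma~\ref{lem_upper}, we have proved the
main theorem of~\cite{Bagnol15}.

\begin{theorem}[\Logspace-completeness]
Each of \obddequ, \mallequ and \bddequ is complete for \Logspace under \aco reductions.
\end{theorem}

\section{Conclusion}

The three problems reduce to one another in \aco because they are complete, and no
translation between proofs and diagrams is needed to see it.

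The proof also shows where the logarithmic space is spent. In the positive instances of
our reduction, the two trees differ only in the numbering of their nodes. Hardness thus
comes from following pointers, as it does for isomorphism of trees given by
pointers~\cite{JKMT03}. On the other side, Lemma~\ref{lem_witness} shows that, once
ancestors and occurrences are known, permutations of rules add only a first-order test.

\begin{thebibliography}{99}

\bibitem{Bagnol15}
M.~Bagnol.
MALL proof equivalence is Logspace-complete, via binary decision diagrams.
In \emph{TLCA 2015}, LIPIcs 38, pages 60--75, 2015. arXiv:1502.01993.

\bibitem{Bagnol17}
M.~Bagnol.
Multiplicative-additive proof equivalence is Logspace-complete, via binary decision
trees.
\emph{Logical Methods in Computer Science}, 13(4:20):1--19, 2017. arXiv:1707.00991.

\bibitem{Barrington89}
D.~A. Barrington.
Bounded-width polynomial-size branching programs recognize exactly those languages in
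$\mathrm{NC}^1$.
\emph{Journal of Computer and System Sciences}, 38(1):150--164, 1989.

\bibitem{BIS90}
D.~A.~M. Barrington, N.~Immerman and H.~Straubing.
On uniformity within $\mathrm{NC}^1$.
\emph{Journal of Computer and System Sciences}, 41(3):274--306, 1990.

\bibitem{CM87}
S.~A. Cook and P.~McKenzie.
Problems complete for deterministic logarithmic space.
\emph{Journal of Algorithms}, 8:385--394, 1987.

\bibitem{Etessami97}
K.~Etessami.
Counting quantifiers, successor relations, and logarithmic space.
\emph{Journal of Computer and System Sciences}, 54(3):400--411, 1997.

\bibitem{Girard87}
J.-Y. Girard.
Linear logic.
\emph{Theoretical Computer Science}, 50:1--102, 1987.

\bibitem{Girard96}
J.-Y. Girard.
Proof-nets: the parallel syntax for proof-theory.
In \emph{Logic and Algebra}, pages 97--124. Marcel Dekker, 1996.

\bibitem{vGH16}
R.~van Glabbeek and D.~Hughes.
MALL proof nets identify proofs modulo rule commutation.
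arXiv:1609.04693, 2016.

\bibitem{HH16}
W.~Heijltjes and R.~Houston.
Proof equivalence in MLL is PSPACE-complete.
\emph{Logical Methods in Computer Science}, 12(1), 2016. arXiv:1510.06178.

\bibitem{HvG05}
D.~Hughes and R.~van Glabbeek.
Proof nets for unit-free multiplicative-additive linear logic.
\emph{ACM Transactions on Computational Logic}, 6(4):784--842, 2005.

\bibitem{JKMT03}
B.~Jenner, J.~K\"obler, P.~McKenzie and J.~Tor\'an.
Completeness results for graph isomorphism.
\emph{Journal of Computer and System Sciences}, 66(3):549--566, 2003.

\end{thebibliography}

\end{document}
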